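\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rL}{\widetilde{\Delta}}
\newcommand{\Sand}{\mathrm{Sand}}

\title{Pak-Stanley labels, their fibers, and the sandpile group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Pak-Stanley labels of an arrangement of hyperplanes $x_i-x_j=a$ with a
central region are known to be the parking functions of an associated digraph.
We show that, with or without a central region, distinct labels represent
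distinct elements of the sandpile group, and that every element is represented
exactly when no directed cycle has weight zero. In that case the closed regions
with a given label form a contractible set, and the labeling is injective if
and only if a condition on pairs of hyperplanes holds. This proves two
conjectures of Mazin and Miller and characterizes the arrangements whose
labeling is bijective.
\end{abstract}

\maketitle

Pak and Stanley, \cite{stanley96,stanley98}, gave a bijection between the
regions of the Shi arrangement and parking functions. Their rule labels a
central region by $0$ and adds $1$ to the $i$-th entry of the label whenever a
hyperplane is crossed outward in the direction of increasing $x_i$. Prompted by
a conjecture of Duval, Klivans, and Martin, Hopkins and Perkinson, \cite{HP1},
applied the rule to the $G$-semiorder arrangement, in which each edge $\{i,j\}$
of a graph contributes the hyperplanes $x_i-x_j=\pm1$. They proved that every
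$G$-parking function occurs as a label. They also conjectured that the set of
labels is unchanged when the hyperplanes slide, provided that a central region
survives, and they proved this in \cite{HP2}. Mazin, \cite{mazin}, extended the
result to all arrangements of hyperplanes $x_i-x_j=a$ with a central region.

These theorems leave three questions. What are the labels once the central
region is lost? How are the regions with a common label situated? When is the
labeling a bijection? We answer all three, and Figure~\ref{schema} shows where.
Throughout, the hyperplane $x_i-x_j=a$ is recorded as an arc from $i$ to $j$ of
weight $a$ in a digraph $G$, and $K(G)$ is the cone over~$G$.

\begin{figure}[ht]
\begin{tikzpicture}
\node (R) at (0,0) {$\mathcal{R}$: regions};
\node (S) at (5,0) {$\mathcal{S}$: labels};
\node (K) at (10.2,0) {$\Sand(K(G))$};
\draw[->>] (R) -- node[above]{\small Pak-Stanley}
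  node[below=6pt,align=center,font=\footnotesize]
  {contractible fibers [Thm.~\ref{fibers}]\\
   injective iff all forks\\ are closed [Thm.~\ref{criterion}]} (S);
\draw[->] (S) -- node[above]{\small chip-firing}
  node[below=6pt,align=center,font=\footnotesize]
  {always injective;\\ onto iff there is no\\ zero cycle [Thm.~\ref{main}]} (K);
\end{tikzpicture}
\caption{The results. Those on the left assume that no directed cycle has
weight zero.}\label{schema}
\end{figure}

\noindent{\bf Sliding the hyperplanes.}
Our {\bf main result}, Theorem~\ref{main}, allows arbitrary real weights. It
says that the labels form a complete set of representatives for the sandpile
group of $K(G)$ if and only if no directed cycle of $G$ has total weight zero.
Positive weights give the parking functions. For an undirected graph, negative
weights give the recurrent configurations. Other weights give other systems of
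representatives, so the number of labels does not depend on the weights as long
as zero cycles are avoided.
\medskip

\noindent{\bf Regions with the same label.}
For arrangements with a central region, Mazin and Miller, \cite{MM},
conjectured that the closed regions with a given label have connected union.
Theorem~\ref{fibers} shows that this union is a retract of~$\R^n$, and so is
contractible. We deduce a polynomial-time test for whether the label of a given
region is repeated (Theorem~\ref{single}). Counting the repetitions, which was
done for $G$-Shi arrangements of trees and cycles in \cite{BMMRT}, is in general
$\#$P-hard (Proposition~\ref{hard}).
\medskip

\noindent{\bf Bijective labelings.}
Baker found a numerical necessary condition for bijectivity, and Miller refined
it. (We know their theses only through \cite{MM} and \cite{BG}.) Mazin and
Miller settled the case in which all the hyperplanes share a point, and they
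conjectured that a locally injective labeling is always injective. Bernardi and
Goregaokar, \cite{BG}, settled the case of transitive arrangements and record
the general characterization as open. Theorem~\ref{criterion} proves the
conjecture and supplies the characterization:
\begin{quote}
The labeling is bijective if and only if, for any two arcs with hyperplanes
$x_i-x_j=a$ and $x_i-x_k=b$, where $j\neq k$, the hyperplane $x_j-x_k=b-a$ is
also in the arrangement.
\end{quote}
It is equivalent to ask that the arrangement and the Laplacian of $G$ have the
same characteristic polynomial. One consequence is that, among connected
undirected multigraphs on at least three vertices, only the extended Shi
arrangements are labeled bijectively by parking functions.
\medskip

\noindent{\bf Sources of the methods.}
The monotone iterations in Section~\ref{correspondences} are borrowed from the
theory of mean payoff games, \cite{AGG}. That the fixed points of such maps
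form nonexpansive retracts is a theme of Akian, Gaubert, and Vannucci,
\cite{AGV}; we prove what we need directly. The choice of an extreme vertex at
which two regions differ follows \cite{MM}. Our comparison of forests with
broken circuits extends a result of Hallam and Sagan, \cite{HS}, on graphic
arrangements.
\medskip

\noindent{\bf Organization.}
Section~\ref{example} works out a small case. Section~\ref{structures} contains
the definitions and Section~\ref{correspondences} the main proofs.
Section~\ref{sink} treats a general sink and recovers the theorems of
\cite{HP1,HP2,mazin}. Section~\ref{realizable} takes up a further question from
\cite{MM}, namely which digraphs admit weights with a bijective labeling. We
answer it for undirected, acyclic, oriented, and simple digraphs, but not in
general. The conclusion gives an example showing what is harder about the
general case.

\section{Introductory example}\label{example}
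Give the path on the vertices $1,2,3$ the four hyperplanes
\[
x_1-x_2=1,\qquad x_2-x_1=1,\qquad x_2-x_3=t,\qquad x_3-x_2=t.
\]
The $i$-th entry of a label counts the listed hyperplanes $x_i-x_j=a$ for which
$x_i-x_j>a$ on the region. In the coordinates $u=x_1-x_2$ and $v=x_3-x_2$, the
regions for $t=\pm1$ form a grid, drawn here with $u$ increasing to the right
and $v$ increasing upward:
\[
t=1:\quad
\begin{array}{c|c|c}
011&001&101\\ \hline \mathbf{010}&000&100\\ \hline 020&\mathbf{010}&110
\end{array}
\qquad\qquad
t=-1:\quad
\begin{array}{c|c|c}
\mathbf{011}&001&101\\ \hline 021&\mathbf{011}&111\\ \hline 020&010&110
\end{array}
\]
On the left are the eight parking functions of the cone over the path. On the
right there is no central region, since no region is labeled $000$, and the set
of labels has changed. It still has eight elements.

The sandpile group of the cone is identified with $\Z/8\Z$ by
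$c\mapsto c_1+2c_2+5c_3$, and in each grid the eight labels take all eight
values. At $t=0$ the arcs between $2$ and $3$ form a cycle of weight zero. The
middle row collapses, and the values $0$ and $1$ are lost.

Each grid has one repeated label, whose two regions touch at a corner. The
corner is the intersection of $x_2-x_1=1$ with $x_2-x_3=t$, and crossing either
hyperplane changes the same entry of the label. The hyperplane $x_1-x_3=t-1$,
which would pass through this corner, is absent. We will see that a missing
hyperplane of this kind is the only obstruction to injectivity.

\section{Structures associated with \texorpdfstring{$G$}{G}}\label{structures}
Let $V=\{1,\dots,n\}$. From now on $G$ is a weighted digraph on $V$, that is, a
finite set of \emph{arcs} $e=(i,j,a)$ with \emph{tail} $i$, \emph{head}
$j\neq i$, and \emph{weight} $a\in\R$. Let $S_{ij}$ be the set of weights of the
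arcs from $i$ to $j$, and put
\[
m_{ij}=|S_{ij}|,\qquad d_i=\sum_j m_{ij},\qquad d_U(i)=\sum_{j\notin U}m_{ij}
\quad(U\subseteq V).
\]
We call $G$ \emph{undirected} if $m_{ij}=m_{ji}$ for all $i,j$. A \emph{zero
cycle} is a directed cycle, possibly of length two, whose weights sum to zero.
Vectors are compared entrywise, $1_U$ is the indicator vector of $U$, and
$\one=1_V$.

\subsection{The arrangement and its labels}
The arc $e=(i,j,a)$ determines the hyperplane $H_e\colon x_i-x_j=a$ in $\R^n$.
These hyperplanes form the arrangement~$\mathscr{A}$, whose set of regions is
$\mathcal{R}$. We say $e$ is \emph{crossed} at $x$ if $x_i-x_j>a$, and
\emph{tight} at $x$ if $x_i-x_j=a$.

\begin{definition}
Let $\lambda(x)_i$ be the number of arcs with tail $i$ that are crossed at~$x$,
and let $\lambda^+(x)_i$ be the number that are crossed or tight. On a region
$R$ the two vectors agree and are constant. Their value $\lambda(R)$ is the
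\emph{Pak-Stanley label} of $R$. The set of labels is $\mathcal{S}$. The
\emph{fiber} $\mathcal{F}_c$ is the union of the closures of the regions
labeled~$c$.
\end{definition}

A \emph{central region} is a region labeled $0$. If there is one, a translation
makes all weights positive. There is then no zero cycle, and $\lambda$ is the
labeling of \cite{HP2,mazin}. Any arrangement of hyperplanes $x_i-x_j=a$ with a
chosen base region arises in this way: direct each arc so that it is not
crossed in the base region.

\subsection{The sandpile group}
The Laplacian of $G$ is the matrix $\Delta$ given by
$(\Delta s)_i=\sum_j m_{ij}(s_i-s_j)$. For $\sigma\in\Z_{\geq0}^n$, form
$G_\sigma$ by adding a sink and $\sigma_i$ arcs from $i$ to the sink. We always
assume that the sink can be reached from every vertex. The reduced Laplacian is
$\rL=\Delta+\mathrm{diag}(\sigma)$. The cone $K(G)$ is $G_{\one}$, with reduced
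Laplacian $I+\Delta$.

If $\rL s\leq0$, then $s\leq0$. Otherwise the set on which $s$ takes its
positive maximum would have no arc leaving it in $G_\sigma$. Hence $\rL$ is
invertible, and its inverse has nonnegative entries.

\begin{definition}
The \emph{sandpile group} is $\Sand(G_\sigma)=\Z^n/\rL\Z^n$, and two vectors in
the same class are \emph{equivalent}. A vector $c\in\Z_{\geq0}^n$ is a
\emph{$G_\sigma$-parking function}, \cite{PS}, if each nonempty $U\subseteq V$
contains a vertex $i$ with $c_i<\sigma_i+d_U(i)$.
\end{definition}

For undirected $G$ this is the usual sandpile group. For directed $G$ we use the
columns of $\rL$, so chips travel against the arcs.

\subsection{Forks}
\begin{definition}
A \emph{fork} is a pair of arcs $(i,j,a)$, $(i,k,b)$ with $j\neq k$. It is
\emph{closed} if $(j,k,b-a)$ or $(k,j,a-b)$ is an arc, and \emph{open}
otherwise.
\end{definition}
Thus all forks are closed exactly when
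\begin{equation}\label{closed}
S_{ik}-S_{ij}\subseteq S_{jk}\cup(-S_{kj})\qquad\text{for all distinct $i,j,k$},
\end{equation}
where $A-B=\{a-b:a\in A,\ b\in B\}$.

\section{Correspondences between the structures}\label{correspondences}

\subsection{Labels near a point}
Suppose $G$ has no zero cycle, and let $T_z$ be the set of arcs that are tight
at $z\in\R^n$. A directed cycle in $T_z$ would have weight zero, so $T_z$ is
acyclic. Parallel arcs have different weights, so at most one arc of $T_z$ joins
any two vertices. Call $B\subseteq V$ a \emph{lower set} at $z$ if no arc
of~$T_z$ leaves~$B$.

If $y\in\R^n$ has distinct entries, then $z+\varepsilon y$ lies in a single
region $R(z,y)$ for all small $\varepsilon>0$. Every region whose closure
contains $z$ has this form. The arcs crossed in $R(z,y)$ are those crossed at
$z$, together with the arcs $(i,j,a)\in T_z$ having $y_j<y_i$.

\begin{lemma}\label{local}
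Suppose $G$ has no zero cycle, and let $c\in\Z^n$ satisfy
$\lambda(z)\leq c\leq\lambda^+(z)$. Let $B$ be a lower set at $z$, and let
$(y_v)_{v\in B}$ be distinct numbers such that each $i\in B$ is the tail of
exactly $c_i-\lambda(z)_i$ arcs $(i,j,a)\in T_z$ with $y_j<y_i$. Then $y$
extends to $V$ so that $R(z,y)$ has label $c$. Consequently, for all $c\in\Z^n$,
\begin{equation}\label{fiber}
\mathcal{F}_c=\{x\in\R^n:\lambda(x)\leq c\leq\lambda^+(x)\}.
\end{equation}
\end{lemma}
\begin{proof}
If $B\neq V$, then since $T_z$ is acyclic, there is a vertex $i\notin B$ all of
whose outgoing tight arcs have heads in $B$. These heads are distinct, and there
are $\lambda^+(z)_i-\lambda(z)_i$ of them. Choose a new value $y_i$ that exceeds
$y_j$ for exactly $c_i-\lambda(z)_i$ of these heads $j$. The hypotheses now hold
for $B\cup\{i\}$, and we repeat.

The case $B=\emptyset$ gives the inclusion $\supseteq$ in \eqref{fiber}. For the
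other inclusion, let $x\in\overline{R}$. An arc crossed at $x$ is crossed in
$R$, and an arc crossed in $R$ is crossed or tight at $x$.
\end{proof}

In particular, when there is no zero cycle, $\lambda(z)$ and $\lambda^+(z)$ are
labels for every point~$z$. The next lemma compares two points.

\begin{lemma}\label{compare}
Let $x,x'\in\R^n$.
\begin{enumerate}
\item\label{compare1} Every nonempty $U\subseteq V$ contains a vertex $i$ such
that each arc from $i$ into $U$ that is crossed at $x$ is also crossed at $x'$.
In particular, $\lambda(x)_i\leq\lambda(x')_i+d_U(i)$.
\item\label{compare2} If $G$ has no zero cycle, then some vertex $i$ maximizing
$x_i-x'_i$ satisfies $\lambda(x)_i\geq\lambda^+(x')_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (\ref{compare1}), let $i$ minimize $x_i-x'_i$ over $U$. Then
$x_i-x_j\leq x'_i-x'_j$ for all $j\in U$.

For (\ref{compare2}), let $M$ be the set of maximizers. Since $T_{x'}$ is
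acyclic, some $i\in M$ has no arc of $T_{x'}$ into $M$. If $(i,j,a)$ is crossed
or tight at $x'$, then
\[
x_i-x_j\geq x'_i-x'_j\geq a.
\]
The first inequality is strict if $j\notin M$, and the second is strict if
$j\in M$. So the arc is crossed at $x$.
\end{proof}

\subsection{The fibers}
Fix $c\in\Z_{\geq0}^n$. For each vertex $i$, list the $d_i$ numbers $x_j+a$, one
for each arc $(i,j,a)$, in weakly increasing order. Let $F_i^-(x)$ be the
$c_i$-th number and $F_i^+(x)$ the $(c_i+1)$-st. Here the $0$-th number is
$-\infty$, and all numbers past the end of the list are $+\infty$. The functions
$F_i^\pm$ are continuous and order-preserving, and
\begin{equation}\label{window}
\lambda^+(x)_i\geq c_i\iff F_i^-(x)\leq x_i,\qquad
\lambda(x)_i\leq c_i\iff x_i\leq F_i^+(x).
\end{equation}

\begin{thm}\label{fibers}
Suppose $G$ has no zero cycle.
\begin{enumerate}
\item\label{fibers1} If $c\in\Z^n$ and $\ell\leq c\leq\ell'$ for some labels
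$\ell,\ell'$, then $c$ is a label.
\item\label{fibers2} For each label $c$, there is a retraction
$r\colon\R^n\to\mathcal{F}_c$ that is order-preserving and $1$-Lipschitz in the
maximum norm. In particular, $\mathcal{F}_c$ is contractible.
\end{enumerate}
\end{thm}
\begin{proof}
Let $c$ be as in (\ref{fibers1}), so $0\leq c_i\leq d_i$ for all $i$. Given
$y\in\R^n$, define $\Phi_y\colon\R^n\to\R^n$ by
\[
\Phi_y(x)_i=\max\bigl(F_i^-(x),\,\min(y_i,F_i^+(x))\bigr).
\]
This is the point of the interval $[F_i^-(x),F_i^+(x)]$ nearest to $y_i$. The
map $\Phi_y$ is continuous and order-preserving.
\medskip

\noindent{\bf The map $\Phi_y$ has a fixed point.}
Take points $p$ and $p'$ in regions labeled $\ell$ and $\ell'$. Adding multiples
of $\one$ to them, we may assume that $p\leq y\leq p'$. By \eqref{window},
\[
\Phi_y(p)_i\geq\min(y_i,F_i^+(p))\geq p_i,\qquad
\Phi_y(p')_i\leq\max(F_i^-(p'),y_i)\leq p'_i.
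\]
Hence the iterates of $p$ increase, stay below $p'$, and converge to a fixed
point. By \eqref{window} and \eqref{fiber}, every fixed point lies in
$\mathcal{F}_c$. This proves (\ref{fibers1}).
\medskip

\noindent{\bf The fixed point is unique and depends continuously on $y$.}
Let $x$ be a fixed point of $\Phi_y$. If $x_i>y_i$, then $x_i=F_i^-(x)$, so
$\lambda(x)_i<c_i$. Likewise, if $x_i<y_i$, then $x_i=F_i^+(x)$, so
$\lambda^+(x)_i>c_i$.

Now let $x'$ be a fixed point of $\Phi_{y'}$, and take $i$ from
Lemma~\ref{compare}~(\ref{compare2}). Since $x,x'\in\mathcal{F}_c$,
\[
c_i\geq\lambda(x)_i\geq\lambda^+(x')_i\geq c_i,
\]
so all four numbers are equal. By the previous paragraph, $x_i\leq y_i$ and
$x'_i\geq y'_i$. Therefore
\begin{equation}\label{lip}
\max_v(x_v-x'_v)=x_i-x'_i\leq y_i-y'_i\leq\max_v(y_v-y'_v).
\end{equation}
Taking $y=y'$ shows that $\Phi_y$ has only one fixed point, which we call
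$r(y)$. By~\eqref{lip}, the map $r$ is order-preserving and $1$-Lipschitz. If
$y\in\mathcal{F}_c$, then $\Phi_y(y)=y$, so $r(y)=y$. Thus $r$ is a retraction,
and a retract of $\R^n$ is contractible.
\end{proof}

\subsection{Labels and the sandpile group}
It costs nothing to treat every sink at once. Define
\[
\mathcal{S}_\sigma=\{c\in\Z^n:\ \ell\leq c\leq\ell'+\sigma-\one
\text{ for some labels $\ell,\ell'$}\}.
\]
We always have $\mathcal{S}\subseteq\mathcal{S}_{\one}$. By
Theorem~\ref{fibers}, equality holds if there is no zero cycle.

\begin{prop}\label{transversal}
Each class of $\Sand(G_\sigma)$ contains at most one element of
$\mathcal{S}_\sigma$. If $G$ has no zero cycle, each class contains exactly one.
\end{prop}
\begin{proof}
\noindent{\bf Uniqueness.}
Suppose $c,c'\in\mathcal{S}_\sigma$ and $c-c'=\rL s$ for a nonzero $s\in\Z^n$.
Exchanging $c$ and $c'$ if necessary, assume the largest entry of $s$ is
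positive, and let $U$ be the set on which it is attained. Then
$c_i-c'_i\geq\sigma_i+d_U(i)$ for all $i\in U$. Choose $x$ and $x'$ with
$c\leq\lambda(x)+\sigma-\one$ and $\lambda(x')\leq c'$. We get
\[
\lambda(x)_i-\lambda(x')_i\geq1+d_U(i)\qquad\text{for all $i\in U$},
\]
contradicting Lemma~\ref{compare}~(\ref{compare1}).
\medskip

\noindent{\bf Existence.}
Let $\mathcal{D}$ be the set of $c\in\Z^n$ with
$c\leq\lambda^+(x)+\sigma-\one$ for some $x$. Fix $g\in\Z^n$, and consider the
vectors $s\in\Z^n$ with $g+\rL s\in\mathcal{D}$. There is at least one, since
$\rL\Z^n$ contains all multiples of $(\det\rL)\one$, and $\mathcal{D}$ contains
every integer vector that is at most $-\one$. They are bounded above, since
$\mathcal{D}$ is bounded above and $\rL^{-1}$ is nonnegative. Choose one with
the largest sum of entries, put $c=g+\rL s$, and fix $x$ with
$c\leq\lambda^+(x)+\sigma-\one$.

By Lemma~\ref{local}, the vectors $\lambda^+(x)$ and $\lambda(p)$ are labels for
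every $p$. So it suffices to find $p$ with $\lambda(p)\leq c$. Suppose there is
none.
\begin{quote}
{\bf Claim}: There are a nonempty $U\subseteq V$ and a point $w$ such that each
$i\in U$ has more than $c_i$ arcs into $U$ that are crossed or tight at $w$.
\end{quote}
If some $c_i$ is negative, take $U=\{i\}$. Otherwise, define $w^0=0$ and
$w_i^{t+1}=\min(0,F_i^+(w^t))$. This sequence is weakly decreasing. If it were
bounded, its limit $p$ would satisfy $p_i\leq F_i^+(p)$ for all $i$, and
\eqref{window} would give $\lambda(p)\leq c$. So the set $U$ of vertices $i$
with $w_i^t\to-\infty$ is nonempty. For $i\in U$ and large $t$,
\[
F_i^+(w^t)=w_i^{t+1}\leq w_i^t,
\]
so more than $c_i$ arcs $(i,j,a)$ satisfy $w_j^t+a\leq w_i^t$. The entries
outside $U$ stay bounded, so for large $t$ these arcs all have $j\in U$. This
proves the claim.

Let $x'$ agree with $x$ outside $U$ and with $w+N\one$ on $U$, where $N$ is so
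large that every arc leaving $U$ is crossed at $x'$. Then
\[
\lambda^+(x')_i\geq
\begin{cases}
c_i+1+d_U(i)&\text{if $i\in U$},\\
\lambda^+(x)_i-\sum_{j\in U}m_{ij}&\text{if $i\notin U$}.
\end{cases}
\]
The $i$-th entry of $\rL1_U$ is $\sigma_i+d_U(i)$ in the first case and
$-\sum_{j\in U}m_{ij}$ in the second. Hence
$c+\rL1_U\leq\lambda^+(x')+\sigma-\one$. So $g+\rL(s+1_U)\in\mathcal{D}$,
contradicting the choice of $s$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be any weighted digraph. The natural map
$\mathcal{S}\to\Sand(K(G))$ is injective. It is surjective if and only if $G$
has no zero cycle. In particular, there are at most $\det(I+\Delta)$ labels,
with equality exactly when $G$ has no zero cycle.
\end{thm}
\begin{proof}
Proposition~\ref{transversal} with $\sigma=\one$ gives injectivity, and it gives
surjectivity when there is no zero cycle.

Suppose $C$ is a zero cycle, with vertex set $U$. Choose a point $z$ at which
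all arcs of $C$ are tight and all arcs leaving $U$ are crossed, and put
$c=\lambda^+(z)$. For any $x$, Lemma~\ref{compare}~(\ref{compare1}) with $x'=z$
gives a vertex $i\in U$ with $\lambda(x)_i\leq\lambda(z)_i$. Since $i$ is the
tail of a tight arc, $\lambda(z)_i<c_i$. So $c$ is not a label of $G$.

Form $G'$ by decreasing every weight by a small $\varepsilon>0$. This does not
change the Laplacian. Every label of $G$ is a label of $G'$, as one sees by
fixing a point in each region. The vector $c$ is also a label of $G'$, namely
that of the region containing $z$. By injectivity for $G'$, no label of $G$ is
equivalent to~$c$.
\end{proof}

\subsection{Repeated labels}
In this subsection and the next, $G$ has no zero cycle. Let $R=R(z,y)$ be a
region whose closure contains $z$. For a vertex $i$, let $B(z,i)$ be the set of
vertices reached from $i$ by nonempty directed paths in~$T_z$. This is a lower
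set that does not contain $i$. For $u,v\in B(z,i)$, write $u\prec v$ if there is
a path from $u$ to $v$ inside $B(z,i)$ along which $y$ increases and which uses
arcs of $T_z$, in either direction. This strict partial order depends only on
$R$, $z$, and~$i$.

\begin{definition}
A \emph{pinch} of $R$ consists of a point $z\in\overline{R}$ and two arcs
$e=(i,j,a)$, $e'=(i,k,b)$ in $T_z$ such that $e$ is crossed in $R$ and $e'$ is
not. Equivalently, $y_j<y_i<y_k$. The pinch is \emph{locked} if $j\prec k$ in
$B(z,i)$.
\end{definition}

\begin{thm}\label{single}
A region $R$ is the only region with its label if and only if all of its pinches
are locked. Given rational weights and a rational point of $R$, this can be
decided in polynomial time.
\end{thm}
\begin{proof}
Let $c=\lambda(R)$, and suppose another region has label $c$. The fiber
$\mathcal{F}_c$ is connected and is a finite union of closed regions. So
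$\overline{R}$ meets the closure of some $R'\neq R$ labeled $c$, say at $z$.
Write $R=R(z,y)$ and $R'=R(z,y')$. The arcs crossed in just one of the two
regions lie in $T_z$. Since $T_z$ is acyclic, we may choose a tail $i$ of such
an arc so that $B(z,i)$ contains no tail of such an arc. Then $y'$ increases
along $\prec$ on $B(z,i)$.

The labels agree at $i$, so some arc $e=(i,j,a)$ is crossed only in $R$, and
some arc $e'=(i,k,b)$ is crossed only in $R'$. These form a pinch of $R$. It is
not locked, because $y'_k<y'_i<y'_j$.

Conversely, suppose the pinch $(z,e,e')$ of $R=R(z,y)$ is not locked. Then there
are distinct numbers $y'_v$, for $v\in B(z,i)$, that increase along $\prec$ and
satisfy $y'_k<y'_j$. The vectors $y$ and $y'$ order the ends of each tight arc
with tail in $B(z,i)$ in the same way. By Lemma~\ref{local}, we can extend $y'$
so that $R(z,y')$ has label $c$. This region is not $R$, since
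$y'_j<y'_i<y'_k$ fails.

Finally, for each pair $e,e'$, it is enough to test one point in the relative
interior of the face $\overline{R}\cap H_e\cap H_{e'}$, if that face is nonempty.
An arc tight at such a point is tight on the whole face, so a path that locks
the pinch there locks it at every point of the face. Such a point is found by
linear programming, and the path by a graph search.
\end{proof}

No comparable test should be expected for the exact number of repetitions.

\begin{prop}\label{hard}
Computing the number of regions with a given label is $\#$P-hard, even for the
semiorder arrangements of bipartite graphs.
\end{prop}
\begin{proof}
Given a simple graph $\Gamma$, subdivide each edge $\{u,v\}$ by a new vertex
$w$, and replace each resulting edge by two opposite arcs of weight $1$. Let $c$
be $1$ on the new vertices and $0$ on the old ones. In a region labeled $c$,
exactly one arc with tail $w$ is crossed, say $(w,u,1)$. Then
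$x_u+1<x_w<x_v+1$, so $x_u<x_v$. Directing the edge from $u$ to $v$ gives an
acyclic orientation of $\Gamma$, which determines the region.

Every acyclic orientation occurs: choose $x_u\in(0,1)$ increasing along its
edges, and put $x_w=1+(x_u+x_v)/2$. So the regions labeled $c$ correspond to the
acyclic orientations of $\Gamma$, and counting these is $\#$P-hard,
\cite{linial}.
\end{proof}

\subsection{The criterion for bijectivity}
Write the characteristic polynomials of $\mathscr{A}$ and of $\Delta$ as
\[
\chi_{\mathscr{A}}(t)=\sum_k(-1)^k\beta_kt^{n-k},\qquad
\det(tI-\Delta)=\sum_k(-1)^k\varphi_kt^{n-k}.
\]
We use two standard facts. By the matrix-tree theorem, \cite{chaiken},
$\varphi_k$ counts the \emph{rooted forests} with $k$ arcs, meaning the sets of
$k$ arcs with distinct tails and no directed cycle. Next,
$\beta_k=\sum_Y|\mu(Y)|$, summed over the flats $Y$ of codimension $k$, and by
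Whitney's theorem, \cite{stanley07}, $|\mu(Y)|$ counts the sets of $k$
hyperplanes through $Y$ that contain no broken circuit. Here the hyperplanes
through $Y$ are ordered in any way, and a broken circuit is a circuit with its
first element removed.

\begin{prop}\label{count}
We have $\beta_k\geq\varphi_k$ for all $k$, and $\beta_2-\varphi_2$ is the
number of open forks. If all forks are closed, then $\beta_k=\varphi_k$ for all
$k$.
\end{prop}
\begin{proof}
A rooted forest has no undirected cycle, so its $k$ hyperplanes meet in a flat
of codimension $k$. Fix such a flat $Y$, and let $T=T_z$ for a generic $z\in Y$.
The rooted forests with intersection $Y$ are the $k$-subsets of $T$ containing
no fork. The circuits of $T$ are its undirected cycles.

Order the vertices so that the head of each arc of $T$ precedes its tail, and
order $T$ by tails, breaking ties arbitrarily. The last vertex of a cycle is the
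tail of two of its arcs. The cycle has at least one more arc, and its other
arcs have earlier tails. So every broken circuit contains a fork. A fork in $T$
is itself a broken circuit exactly when it is closed, since the closing arc
then lies in $T$ and has an earlier tail.

Thus each rooted forest with intersection $Y$ is counted by $|\mu(Y)|$. Nothing
else is counted if all forks are closed. For $k=2$, the other sets counted are
exactly the open forks with intersection $Y$. Summing over $Y$ finishes the
proof.
\end{proof}

Following \cite{MM}, we say $\lambda$ is \emph{locally injective} if regions
whose closures meet have distinct labels.

\begin{thm}\label{criterion}
Suppose $G$ has no zero cycle. The following are equivalent:
\begin{enumerate}
\item\label{c1} $\lambda$ is injective, so that the regions are in bijection
with $\Sand(K(G))$,
\item\label{c2} $\lambda$ is locally injective,
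\item\label{c3} all forks are closed,
\item\label{c4} $\chi_{\mathscr{A}}(t)=\det(tI-\Delta)$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (\ref{c1}) implies (\ref{c2}). Suppose $e=(i,j,a)$ and $e'=(i,k,b)$ form
an open fork. A hyperplane of $\mathscr{A}$ containing $H_e\cap H_{e'}$ must
involve two of $i,j,k$, and the one involving $j$ and $k$ is absent. So
$T_z=\{e,e'\}$ for a generic point $z$ of this flat. Two of the four regions at
$z$ then have the label $\lambda(z)+1_{\{i\}}$. Thus (\ref{c2}) implies
(\ref{c3}).

Assume (\ref{c3}), and consider a pinch. Its two arcs form a fork, and the
closing arc is tight at $z$ and joins $j$ and $k$. Since $j,k\in B(z,i)$ and
$y_j<y_k$, the pinch is locked. So Theorem~\ref{single} gives (\ref{c1}).
Proposition~\ref{count} shows that (\ref{c3}) and (\ref{c4}) are equivalent.
\end{proof}

By Zaslavsky's theorem, \cite{stanley07}, there are $\sum_k\beta_k$ regions. So
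Proposition~\ref{count} and Theorem~\ref{main} also show that the number of
regions exceeds the number of labels by at least the number of open forks. For
acyclic $G$, the polynomial in (\ref{c4}) is $\prod_i(t-d_i)$; compare the
factorizations in \cite{HS,LWZ}.

\section{Fixing a sink vertex}\label{sink}
We now identify the representatives $\mathcal{S}_\sigma$ of
Proposition~\ref{transversal} in two cases.

\begin{cor}\label{parking}
Suppose $G$ has no zero cycle.
\begin{enumerate}
\item\label{p1} If $\sigma=\one-1_X$ for some $X\subseteq V$, then
$\mathcal{S}_\sigma$ consists of those $c$ for which both $c$ and $c+1_X$ are
labels.
\item\label{p2} If there is a central region, then $\mathcal{S}_\sigma$ is the
set of $G_\sigma$-parking functions. In particular, the labels are the
$K(G)$-parking functions.
\end{enumerate}
\end{cor}
\begin{proof}
In (\ref{p1}), the definition of $\mathcal{S}_\sigma$ reads
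$\ell\leq c\leq c+1_X\leq\ell'$, so Theorem~\ref{fibers}~(\ref{fibers1})
applies.

For (\ref{p2}), take the weights to be positive. Since $0$ is a label,
$c\in\mathcal{S}_\sigma$ exactly when $c\geq0$ and
$c+\one-\sigma\leq\lambda(x)$ for some $x$. Given such an $x$ and a nonempty
set $U$, let $i$ minimize $x_i$ over $U$. No arc from $i$ into $U$ is crossed,
so $c_i+1-\sigma_i\leq d_U(i)$, which is the parking condition.

Conversely, let $c$ be a parking function. As in Dhar's burning algorithm, start
with $U=V$ and repeatedly remove a vertex $i$ with $c_i<\sigma_i+d_U(i)$. Each
$i$ then has at least $c_i+1-\sigma_i$ arcs to vertices removed earlier. If $x$
increases rapidly in the order of removal, all of these arcs are crossed at $x$.
\end{proof}

With $\sigma=\one$, part (\ref{p2}) is the theorem of \cite{HP2,mazin}. So
Theorems~\ref{fibers} and~\ref{criterion} contain the two conjectures of
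\cite{MM}, and \eqref{closed} characterizes the labelings that are bijections
onto parking functions.

To recover \cite[Section~4]{HP1}, start with a connected simple graph with a
sink. Replace each edge between nonsink vertices by two opposite arcs of
weight~$1$, and let $X$ be the set of nonsink vertices not adjacent to the sink.
The labels used there are our $\lambda-1_X$, with a $-1$ appended for the sink.
By Corollary~\ref{parking}, those that are nonnegative away from the sink are
the parking functions. Theorem~\ref{fibers} adds that each of them labels a
contractible union of closed regions, and part (\ref{p1}) says what replaces
nonnegativity when the central region is lost.

Finally, negating both the weights and the point $x$ replaces a label $c$ by
$(d_1,\dots,d_n)-c$. For undirected $G$, this is the usual duality between the
superstable and the recurrent configurations of $K(G)$. So if all weights are
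negative, the labels are the recurrent configurations.

\section{Digraphs with a bijective labeling}\label{realizable}
In this section all weights are positive. Call the multiplicities $(m_{ij})$
\emph{realizable} if some positive weights satisfy \eqref{closed}. Since
$|A-B|\geq|A|+|B|-1$ for finite nonempty sets of real numbers, realizability
implies Baker's condition, \cite{MM}:
\begin{equation}\label{baker}
m_{jk}+m_{kj}\geq m_{ij}+m_{ik}-1\qquad\text{if $j\neq k$ and $m_{ij},m_{ik}>0$}.
\end{equation}

Suppose \eqref{closed} holds. For each $i$ with $d_i>0$, let $(i,f(i),\alpha_i)$
be an arc of least weight with tail $i$. The elements of $S_{ik}-\alpha_i$ are
nonnegative, so \eqref{closed} gives
\begin{equation}\label{step}
S_{ik}-\alpha_i\subseteq S_{f(i),k}\qquad\text{for $k\neq i,f(i)$}.
\end{equation}
Thus an arc from $i$ to $k\neq f(i)$ yields a lighter arc from $f(i)$ to $k$.
Since there are finitely many arcs, the head of every arc with tail $i$ is one
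of the iterates $f(i),f^2(i),\dots$.

The \emph{$m$-Shi arrangement} has $S_{ij}=\{1,\dots,m\}$ and
$S_{ji}=\{0,\dots,m-1\}$ for $i<j$. A translation makes these weights positive.

\begin{thm}\label{shi}
Let $G$ be undirected and connected, with $n\geq3$ and a central region. The
labeling is bijective if and only if, for some $m\geq1$, a permutation of
coordinates, a translation, and a dilation carry the weights of $G$ to those of
the $m$-Shi arrangement.
\end{thm}
\begin{proof}
Sufficiency is Stanley's theorem, \cite{stanley98}. Suppose the labeling is
bijective, so that \eqref{closed} holds. No arc leaves the vertex set of a cycle
of $f$, so by connectedness $f$ is an $n$-cycle. Renumber the vertices so that
$f(i)=i+1$ modulo $n$. By \eqref{step},
\[
m_{k,k+1}=m_{k+1,k}\leq m_{k+2,k}\leq\dots\leq m_{k-1,k}
\]
for every $k$. Going once around the cycle shows that all the multiplicities
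have a common value $m$. The inclusions \eqref{step} are therefore equalities,
and
\[
S_{ik}=\delta(i,k)+Q_k,\qquad\text{where}\quad
\delta(i,k)=\alpha_i+\alpha_{i+1}+\dots+\alpha_{k-1}
\]
and $Q_k$ is a set of $m$ numbers with minimum $0$. Let $L=\sum_i\alpha_i$.

Fix $j$, put $i=j-1$ and $k=j+1$, and let $u\in Q_j$ be positive. The number
$\delta(j,k)-u$ lies in $S_{ik}-S_{ij}$ and is less than $\min S_{jk}$. By
\eqref{closed}, its negative lies in $S_{kj}=\delta(k,j)+Q_j$. That is,
$u-L\in Q_j$. It follows that $Q_j=\{0,L,\dots,(m-1)L\}$.

Substitute $x_i=L\xi_i-(\alpha_1+\dots+\alpha_{i-1})$. In the coordinates $\xi$,
the weights from $i$ to $k$ are $0,\dots,m-1$ if $i<k$, and $1,\dots,m$ if
$i>k$. Reversing the order of the coordinates gives the $m$-Shi arrangement.
\end{proof}

\begin{thm}\label{oriented}
The multiplicities $(m_{ij})$ are realizable if each vertex $i$ with $d_i>0$ can
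be assigned an out-neighbor $f(i)$ so that, for every other out-neighbor $k$ of
$i$,
\begin{equation}\label{suff}
k\in\{f^2(i),f^3(i),\dots\}\qquad\text{and}\qquad
m_{f(i),k}\geq m_{ik}+m_{i,f(i)}-1.
\end{equation}
This condition is also necessary if the digraph has no parallel arcs, or if it
has no pair of opposite arcs. An acyclic digraph is realizable if and only if it
satisfies \eqref{baker}.
\end{thm}
\begin{proof}
For sufficiency, we define each nonempty $S_{ik}$ as a set of $m_{ik}$
consecutive integers, by induction on the least $h\geq1$ with $f^h(i)=k$. Put
$j=f(i)$ and $S_{ij}=\{1,\dots,m_{ij}\}$. If $k\neq j$, then $m_{jk}>0$ by
\eqref{suff}, and $S_{jk}$ is already defined. Let $S_{ik}$ have largest element
$\max S_{jk}+1$. Then $S_{ik}-S_{ij}$ consists of
$m_{ik}+m_{ij}-1\leq m_{jk}$ consecutive integers ending at $\max S_{jk}$. So
$S_{ik}-S_{ij}\subseteq S_{jk}$.

In particular, the weights are positive, and each fork with tail $i$ that uses
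the head $f(i)$ is closed. Any other fork $(i,k,b)$, $(i,k',b')$ needs the same
closing arc as the fork $(f(i),k,b-1)$, $(f(i),k',b'-1)$. So it is closed by
induction on $b+b'$.

For necessity, use the map $f$ defined before \eqref{step}. We have seen that it
satisfies the first part of \eqref{suff}. If there are no parallel arcs, the
second part follows from \eqref{step}. If there are no opposite arcs, then
\eqref{step} forces $m_{k,f(i)}=0$, and the second part is \eqref{baker}.

Finally, suppose the digraph is acyclic and satisfies \eqref{baker}. Order the
vertices so that all arcs point forward, and let $f(i)$ be the first
out-neighbor of~$i$. Any other out-neighbor $k$ has $m_{k,f(i)}=0$, so
\eqref{baker} gives the inequality in \eqref{suff}. In particular, $k$ is an
out-neighbor of $f(i)$. Repeating this step shows that $k$ is an iterate of $i$.
\end{proof}

\section{Conclusion}
Theorem~\ref{criterion} decides bijectivity for any given arrangement. We have
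not determined which multiplicities are realizable when both parallel and
opposite arcs are present and the digraph is not undirected. The following
example shows that no answer in the form of finitely many linear inequalities,
such as \eqref{baker} or \eqref{suff}, is possible, even on four vertices.

\begin{example}
For positive integers $p,q,s$, let the nonzero multiplicities be
\[
m_{12}=2,\quad m_{23}=p,\quad m_{34}=s,\quad m_{41}=m_{42}=1,\quad
m_{14}=m_{24}=q.
\]
These are realizable if and only if $s\geq pq$.

Suppose \eqref{closed} holds, and write $S_{12}=\{a,a+d\}$ with $d>0$. The set
$S_{14}-S_{12}$ has at least $q+1$ elements, with equality only if $S_{14}$ is an
arithmetic progression of difference $d$. It is contained in
$S_{24}\cup(-S_{42})$, which has $q+1$ elements, exactly one of them negative.
Hence
\[
S_{24}=\{b,b+d,\dots,b+(q-1)d\}\qquad\text{with $0<b<d$}.
\]
Since $m_{43}=0$, the set $S_{24}-S_{23}$ lies in $S_{34}$ and consists of
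positive numbers. So $S_{23}\subset(0,b)$. The $pq$ differences are then
distinct, and $s\geq pq$.

Conversely, if $s\geq pq$, take $S_{24}$ as above with $b=p+1$ and $d=p+3$. Put
\[
S_{41}=\{1\},\quad S_{42}=\{2\},\quad S_{12}=\{1,1+d\},\quad
S_{23}=\{1,\dots,p\},\quad S_{14}=S_{24}+1,
\]
and let $S_{34}$ be any set of $s$ positive numbers containing $S_{24}-S_{23}$.
These weights satisfy \eqref{closed}.\hfill$\Box$
\end{example}

What remains is thus a question in additive combinatorics: which cardinalities
can finite sets $S_{ij}$ of positive numbers satisfying \eqref{closed} have? It
would be interesting to know whether this can be decided in polynomial time.

\end{document}
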